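\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\bx{{\bf x}}
\def\bz{{\bf z}}
\def\bZ{{\bf Z}}
\def\bh{{\bf h}}
\def\bg{{\bf g}}
\def\bl{{\boldsymbol\lambda}}
\def\eps{\varepsilon}

\begin{document}

\title[Matrix optimization: a short proof of the LDP]{A short proof of the
large deviation principle for matrix optimization under random external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n^{W,\bh}$ be the maximum of $\frac12\bx^TW\bx+\bh^T\bx$ over the unit
sphere of $\R^n$, where $W$ is a given symmetric matrix and the field $\bh$ is
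Gaussian or uniform on a sphere. Dembo and Zeitouni showed that $F_n^{W,\bh}$
satisfies a large deviation principle whenever the empirical spectral measure
and the two extreme eigenvalues of $W$ converge. We give a short,
self-contained proof of their theorem in its full generality. The upper bound
comes from Markov's inequality, and the lower bound from one affine change of
variables in a Gaussian integral. The spectrum is never discretized, and the
two laws of $\bh$ are treated together.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric $n\times n$ matrix $W$ and a vector $\bh\in\R^n$ determine the
number
\[
F_n^{W,\bh}:=\max_{\bx\in S^{n-1}}\Big(\frac12\bx^TW\bx+\bh^T\bx\Big),
\]
where $S^{n-1}$ is the Euclidean unit sphere. Up to sign, this is the ground
state energy of a spherical spin system with couplings $W$ in the external
field $\bh$. Fyodorov and Le Doussal \cite{FLD} studied its large deviations by
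the replica method, for Gaussian $W$ and $\bh$. The rigorous theory is due to
Dembo and Zeitouni \cite{DZ15}. Their main theorem is a \emph{quenched} Large
Deviation Principle (LDP), in which $W$ is given and only $\bh$ is random. From
it they derive an annealed LDP, and by evaluating the rate functions they
confirm the prediction of \cite{FLD} in one range and correct it in another.
This note concerns the proof of the quenched theorem. We do not revisit those
applications.

The proof in \cite{DZ15} sorts the eigenvalues into finitely many bins and
obtains an LDP for the binned problem from the G\"artner--Ellis theorem and the
contraction principle. It then removes the binning by exponential
approximation, which requires showing that the binned rate functions converge.
A bin outside the limiting spectrum may be occupied for some $n$ and empty for
others. For this reason the argument passes to subsequences, and a Lagrange
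multiplier analysis of the rate function is used to see that they all give the
same answer. This settles the case of a uniform field, and one more
discretization gives the Gaussian case.

None of these steps is needed below. Both versions of $F_n^{W,\bh}$ are
continuous functions of one random measure, which puts independent $\chi^2$
weights on the eigenvalues. The upper bound for such a function holds wherever
the outlying eigenvalues are. For the lower bound, we observe that the entropy
cost of a measure does not depend on where its singular part sits, while the
maximum is monotone in that position. So the singular part can be moved to the
two ends of the spectrum with no change in either cost or value. There it is
produced by translating two Gaussian coordinates, and the rest of the measure
is produced by rescaling the coordinates.

We now state the theorem, followed by the proposition that carries its
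probabilistic content.

\subsection{LDP for the quadratic optimization problem}
Both laws of the field are rotation invariant, so we may take $W$ diagonal,
with entries $\bl=(\lambda_1\ge\cdots\ge\lambda_n)$ depending on $n\ge2$. The
maximum becomes
\begin{equation}\label{eq:opt}
F^*_{n,\bh,\bl}:=\max_{\bx\in S^{n-1}}
\sum_{i=1}^n\Big(\frac12\lambda_ix_i^2+h_ix_i\Big).
\end{equation}

\begin{assumption}\label{ass}
As $n\to\infty$, the measures $L_n:=\frac1n\sum_{i=1}^n\delta_{\lambda_i}$
converge weakly to a probability measure $q$, while $\lambda_1\to\lambda_+^*$
and $\lambda_n\to\lambda_-^*$ for some finite $\lambda^*_\pm$.
\end{assumption}

Thus $q$ is supported in $\Sigma:=[\lambda_-^*,\lambda_+^*]$. Let $\M$ be the
space of finite non-negative Borel measures on $\Sigma$ with the weak topology,
and write $|\nu|:=\nu(\Sigma)$. Recall that $\{\nu\in\M:|\nu|\le r\}$ is compact
for each $r$. Put $\M_1:=\{\nu\in\M:|\nu|=1\}$ and $\M_*:=\M\setminus\{0\}$. For
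$\nu\in\M$ define
\begin{align}
F(\nu;\Gamma)&:=\frac12\inf_{\theta>\lambda_+^*}
\Big[\theta+\Gamma\int\frac{\nu(dx)}{\theta-x}\Big],\label{eq:F}\\
H(q|\nu)&:=\int\log\frac{dq}{d\nu}\,dq+|\nu|-1\quad\text{if } q\ll\nu,
\label{eq:H}
\end{align}
with $H(q|\nu):=\infty$ otherwise. Finally, let
$J_1(y):=\frac12(y-1-\log y)$ for $y>0$, and $J_1(0):=\infty$.

Real random variables $X_n$ satisfy the LDP with speed $n$ and Good Rate
Function (GRF) $I:\R\to[0,\infty]$ if the sets $\{I\le\alpha\}$,
$\alpha<\infty$, are compact and, for all closed $C$ and open $O$,
\[
\limsup_{n\to\infty}\frac1n\log\P(X_n\in C)\le-\inf_CI,\qquad
\liminf_{n\to\infty}\frac1n\log\P(X_n\in O)\ge-\inf_OI .
\]
The following is \cite[Theorem 1.3]{DZ15}.

\begin{theorem}[Dembo and Zeitouni]\label{thm}
Suppose that Assumption \ref{ass} holds, and let $\Gamma>0$.
\newline
(a). If $\bh$ is uniform on $\sqrt\Gamma S^{n-1}$, then $F^*_{n,\bh,\bl}$
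satisfies the LDP with speed $n$ and GRF
\[
I^H_q(m;\Gamma)=\inf\Big\{\frac12H(q|\nu):\nu\in\M_1,\ F(\nu;\Gamma)=m\Big\}.
\]
(b). If $\bg$ has i.i.d.\ $N(0,\Gamma/n)$ coordinates, then $F^*_{n,\bg,\bl}$
satisfies the LDP with speed $n$ and GRF
\begin{align}
I^G_q(m;\Gamma)
&=\inf\Big\{\frac12H(q|\nu):\nu\in\M,\ F(\nu;\Gamma)=m\Big\}\notag\\
&=\inf_{y\ge0}\big\{I^H_q(m;\Gamma y)+J_1(y)\big\}.\label{eq:second}
\end{align}
\end{theorem}

\subsection{LDP for monotone functions of a weighted spectral measure}
Let $\bZ$ be a standard normal vector in $\R^n$, and set
\[
\nu_\bz:=\frac1n\sum_{i=1}^nz_i^2\,\delta_{\lambda_i},\qquad\bz\in\R^n .
\]
Call $\Phi:\M_*\to\R$ \emph{monotone} if, for all $\mu\in\M_*$ and $\eta\in\M$,
\begin{equation}\label{eq:mono}
\Phi\big(\mu+|\eta|\delta_{\lambda_-^*}\big)\le\Phi(\mu+\eta)
\le\Phi\big(\mu+|\eta|\delta_{\lambda_+^*}\big).
\end{equation}

\begin{proposition}\label{prop}
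Suppose that Assumption \ref{ass} holds, with $\lambda_1=\lambda_+^*$ and
$\lambda_n=\lambda_-^*$ for every $n$. If $\Phi:\M_*\to\R$ is continuous and
monotone, then $\Phi(\nu_\bZ)$ satisfies the LDP with speed $n$ and GRF
\[
I_\Phi(m):=\inf\Big\{\frac12H(q|\nu):\nu\in\M_*,\ \Phi(\nu)=m\Big\}.
\]
\end{proposition}

The two parts of Theorem \ref{thm} correspond to $\Phi(\nu)=F(\nu/|\nu|;\Gamma)$
and $\Phi(\nu)=F(\nu;\Gamma)$.

\begin{remark}\label{rem}
One cannot get Proposition \ref{prop} by contracting an LDP for $\nu_\bZ$,
because there may be none. Take $\lambda_1=2$, let $\lambda_2$ be $1$ for even
$n$ and $0$ for odd $n$, and let all other $\lambda_i$ vanish. Then
$\int x(2-x)\,\nu_\bZ(dx)$ is zero for odd $n$, but for even $n$ it exceeds $1$
with probability $e^{-n/2+o(n)}$. This is incompatible with an LDP. The example
is modeled on those in \cite[Section 2.2]{MNP}.
\end{remark}

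We end the introduction with the sources of the ideas used. The reversed
entropy $\nu\mapsto H(q|\nu)$ is the familiar rate function for measures with
gamma or Dirichlet weights \cite{LS,GO}. Apart from \cite{DZ15}, the closest
results are the LDPs for weighted measures of Najim \cite{Naj}, Gamboa and
Rouault \cite{GR}, Gamboa, Nagel and Rouault \cite{GNR}, and Breuer, Simon and
Zeitouni \cite{BSZ}. They rest on exponential approximation, convex duality or
projective limits, and by Remark \ref{rem} they do not extend to the generality
of Assumption \ref{ass}. Laplace functionals, approximation by continuous
densities, and the normalization of gamma weights all come from that line of
work. That the extreme weights govern the effect of outliers on a $\chi^2$ sum
was shown by Bercu, Gamboa and Rouault \cite{BGR}, and extended by Ma\"{\i}da,
Najim and P\'ech\'e \cite{MNP}. Our upper bound is the usual covering argument
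(as in \cite[Theorem 4.5.3]{DZ}), and our lower bound is a form of Cram\'er's
change of measure. The three lemmas below are known facts, which we reprove.
What this note adds is the use of \eqref{eq:mono} and of a two-coordinate
translation, which lets these elementary arguments prove the whole theorem.

\section{Proofs}

\subsection{The functions $F$ and $H$}
The continuity of $F$ was noted in \cite[Section 2.1]{DZ15}.

\begin{lemma}\label{lem:F}
For $\Gamma>0$, the function $F(\cdot\,;\Gamma)$ is finite and continuous on
$\M$, and it satisfies \eqref{eq:mono}.
\end{lemma}

\begin{proof}
Let $Q_\theta(\nu)$ be the bracket in \eqref{eq:F}. It is continuous in $\nu$
and at least $\theta$. It satisfies \eqref{eq:mono} since $1/(\theta-x)$
increases with $x\in\Sigma$, and hence so does $F$. Also,
$Q_{\theta'}\le Q_\theta+\theta'-\theta$ for $\theta'\ge\theta$. Rounding
$\theta$ up to one of the points $\theta_j=\lambda_+^*+j\eps$, $j\ge1$, we get
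\[
2F\le\inf_{j\ge1}Q_{\theta_j}\le2F+\eps .
\]
The infimum is continuous, because on the open set $\{Q_{\theta_1}<R\}$ only the
finitely many $j$ with $\theta_j<R$ matter. So $F$ is a uniform limit of
continuous functions.
\end{proof}

Write the Lebesgue decomposition of $\nu\in\M$ as $\nu=\phi q+\nu_s$. Then
$q\ll\nu$ if and only if $\phi>0$ $q$-a.e., in which case $dq/d\nu=1/\phi$
$q$-a.e. In all cases, therefore,
\begin{equation}\label{eq:Hphi}
H(q|\nu)=|\nu|-1-\int\log\phi\,dq .
\end{equation}
Next is the Donsker--Varadhan formula (cf.\ \cite[Lemma 6.2.13]{DZ}), in its
version for finite measures.

\begin{lemma}\label{lem:H}
Let $\Lambda_f(\nu):=\int\log f\,dq+\int(1-f)\,d\nu$. Then
$H(q|\nu)=\sup_f\Lambda_f(\nu)$ for all $\nu\in\M$, where $f$ ranges over the
continuous functions $\Sigma\to(0,\infty)$.
\end{lemma}

\begin{proof}
Integrating $\log f\le f\phi-1-\log\phi$ against $q$ gives
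$\Lambda_f(\nu)\le H(q|\nu)$. Conversely, let $N$ be a $q$-null Borel set
carrying $\nu_s$, and put $f=\eps+{\bf 1}_{N^c}/(\phi+\eps)$. Then
$\int f\,d\nu\le\eps|\nu|+1$, so
\[
\Lambda_f(\nu)\ge(1-\eps)|\nu|-1-\int\log(\phi+\eps)\,dq .
\]
By monotone convergence, the right side tends to \eqref{eq:Hphi} as
$\eps\downarrow0$. Finally, $f$ is a limit in $L^1(q+\nu)$ of continuous
functions $f_k\ge\eps$, and $\Lambda_{f_k}(\nu)\to\Lambda_f(\nu)$ because $\log$
is Lipschitz on $[\eps,\infty)$.
\end{proof}

\subsection{The optimization problem for fixed $n$}
The following is the classical Lagrange duality for a quadratic function on a
sphere (see \cite{FG} and \cite[Section 2.2]{DZ15}).

\begin{lemma}\label{lem:dual}
If $h_1\ne0$, then
\[
F^*_{n,\bh,\bl}=\frac12\inf_{\theta>\lambda_1}
\Big[\theta+\sum_{i=1}^n\frac{h_i^2}{\theta-\lambda_i}\Big].
\]
\end{lemma}

\begin{proof}
For $\theta>\lambda_1$ and $\bx\in S^{n-1}$, completing squares gives
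\[
\theta+\sum_i\frac{h_i^2}{\theta-\lambda_i}-\sum_i(\lambda_ix_i^2+2h_ix_i)
=\sum_i(\theta-\lambda_i)\Big(x_i-\frac{h_i}{\theta-\lambda_i}\Big)^2\ge0 .
\]
As $\theta$ runs over $(\lambda_1,\infty)$, the norm of the vector
$(h_i/(\theta-\lambda_i))_{i\le n}$ moves continuously from $\infty$ to $0$. For
some $\theta$ it is thus a unit vector, and taking it as $\bx$ gives equality.
\end{proof}

\subsection{LDP for monotone functions: proof of Proposition \ref{prop}}
Note that $\nu_\bZ\in\M_*$ almost surely.

\noindent
{\bf I.} \emph{The rate function is good.}
Taking $f\equiv1$ and $f\equiv\frac12$ in Lemma \ref{lem:H} gives
\[
H(q|\nu)\ge0,\qquad H(q|\nu)\ge\Lambda_{1/2}(\nu)=\tfrac12|\nu|-\log2 .
\]
By the same lemma, $K_\alpha:=\{\nu\in\M:H(q|\nu)\le2\alpha\}$ is closed. It is
therefore compact, and it lies in $\M_*$ since $H(q|0)=\infty$. If
$I_\Phi(m)\le\alpha$, the nested compact sets $K_{\beta}\cap\Phi^{-1}(m)$,
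$\beta>\alpha$, are non-empty and so have a common point. Hence
$\{I_\Phi\le\alpha\}=\Phi(K_\alpha)$, which is compact.

\noindent
{\bf II.} \emph{The upper bound.}
Fix a closed set $C\subset\R$ and a real $\alpha<\inf_CI_\Phi$. For continuous
$f>0$, consider the open set $U_f:=\{\nu\in\M:\Lambda_f(\nu)>2\alpha\}$. Since
$\E\,e^{(1-c)Z_i^2/2}=c^{-1/2}$ for $c>0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\P(\nu_\bZ\in U_f)\le e^{-n\alpha}\,\E\,e^{\frac n2\Lambda_f(\nu_\bZ)}
=e^{-n\alpha+\frac n2\int\log f\,d(q-L_n)}=e^{-n\alpha+o(n)} .
\end{equation}
The set $D:=\Phi^{-1}(C)\cup\{0\}$ is closed in $\M$ and disjoint from
$K_\alpha$. By Lemma \ref{lem:H}, the sets $U_f$ cover $D$. One of them,
$U_{1/2}$, has compact complement, so finitely many of them cover $D$. Summing
\eqref{eq:markov} over these gives
$\P(\Phi(\nu_\bZ)\in C)\le e^{-n\alpha+o(n)}$, and we let
$\alpha\uparrow\inf_CI_\Phi$.

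\noindent
{\bf III.} \emph{The lower bound.}
Fix an open set $O\subset\R$ and a measure $\nu=\phi q+\nu_s$ with
$H(q|\nu)<\infty$ and $\Phi(\nu)\in O$. In particular $\phi q\ne0$. We must show
that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\P(\Phi(\nu_\bZ)\in O)\ge-\frac12H(q|\nu).
\end{equation}

First we move the singular part to the ends of $\Sigma$. By \eqref{eq:mono} and
the intermediate value theorem, there are $t_\pm\ge0$ with $t_++t_-=|\nu_s|$
such that
\[
\Phi(\phi q+\eta)=\Phi(\nu),\qquad\text{where }\ 
\eta:=t_+\delta_{\lambda_+^*}+t_-\delta_{\lambda_-^*} .
\]
Given $\eps\in(0,1)$, choose a continuous $p\ge\eps$ within $\eps^2$ of
$\phi+\eps$ in $L^1(q)$, and put $\rho:=pq+\eta$. Then
$\|p-\phi\|_{L^1(q)}\le2\eps$, so $\Phi(\rho)\in O$ once $\eps$ is small, as we
now assume. Since $\log$ is $\eps^{-1}$-Lipschitz on $[\eps,\infty)$, we also
have
\begin{equation}\label{eq:approx}
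|\rho|\le|\nu|+2\eps,\qquad\int\log p\,dq\ge\int\log\phi\,dq-\eps .
\end{equation}

Next we make $\rho$ typical. Define an affine bijection $T$ of $\R^n$ by
\[
(T\bz)_i:=a_i+\sqrt{p(\lambda_i)}\,z_i,
\]
where $a_1=\sqrt{nt_+}$, $a_n=\sqrt{nt_-}$, and all other $a_i$ are zero. For
any continuous $f$ on $\Sigma$,
\begin{align*}
\E\int f\,d\nu_{T\bZ}&=\int f\,d\eta+\int fp\,dL_n\longrightarrow\int f\,d\rho,\\
\operatorname{Var}\int f\,d\nu_{T\bZ}
&=\frac1{n^2}\sum_{i=1}^nf(\lambda_i)^2
\big(4a_i^2p(\lambda_i)+2p(\lambda_i)^2\big)=O(1/n).
\end{align*}
Hence $\nu_{T\bZ}\to\rho$ in probability. In particular
$\frac1n\|T\bZ\|^2=|\nu_{T\bZ}|\to|\rho|$, while $\frac1n\|\bZ\|^2\to1$, both in
probability. It follows that $\P(\bZ\in A_n)\to1$ for
\[
A_n:=\big\{\bz:\ \nu_{T\bz}\in\Phi^{-1}(O),\ \
\|T\bz\|^2-\|\bz\|^2\le n(|\rho|-1+\eps)\big\}.
\]
The Jacobian of $T$ is $\exp(\frac n2\int\log p\,dL_n)$, so changing variables
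in the Gaussian integral gives
\begin{align*}
\P(\Phi(\nu_\bZ)\in O)\ge\P(\bZ\in TA_n)
&=e^{\frac n2\int\log p\,dL_n}\;
\E\Big[e^{\frac12(\|\bZ\|^2-\|T\bZ\|^2)}\,{\bf 1}_{A_n}(\bZ)\Big]\\
&\ge e^{-\frac n2\left(|\rho|-1+\eps-\int\log p\,dL_n\right)}\;\P(\bZ\in A_n).
\end{align*}
As $\int\log p\,dL_n\to\int\log p\,dq$, we see from \eqref{eq:approx} and
\eqref{eq:Hphi} that the left side of \eqref{eq:lower} is at least
$-\frac12H(q|\nu)-2\eps$. Letting $\eps\downarrow0$ completes the proof.
\qed

\subsection{LDP for quadratic optimization: proof of Theorem \ref{thm}}
We may assume that $\lambda_1=\lambda_+^*$ and $\lambda_n=\lambda_-^*$ for all
$n$. Indeed, reset $\lambda_1$ and $\lambda_n$ to these values, and replace
every other $\lambda_i$ by the nearest point of $\Sigma$. No entry moves by more
than $d_n:=\max(|\lambda_1-\lambda_+^*|,|\lambda_n-\lambda_-^*|)\to0$. So
Assumption \ref{ass} is preserved, and \eqref{eq:opt} changes by at most $d_n/2$,
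whatever the field. Such a change does not affect an LDP with a GRF. For the
lower bound this is immediate. For the upper bound it holds because a compact
level set that misses a closed set also misses a closed $r$-neighborhood of it,
for some $r>0$.

Realize the two fields as $\bh=\sqrt\Gamma\,\bZ/\|\bZ\|$ and
$\bg=\sqrt{\Gamma/n}\,\bZ$. Since $Z_1\ne0$ almost surely, Lemma \ref{lem:dual}
gives
\[
F^*_{n,\bh,\bl}=\Phi^H(\nu_\bZ),\qquad F^*_{n,\bg,\bl}=\Phi^G(\nu_\bZ),
\]
where $\Phi^H(\nu):=F(\nu/|\nu|;\Gamma)$ and $\Phi^G(\nu):=F(\nu;\Gamma)$. Both
functions are continuous and monotone on $\M_*$. This follows from Lemma
\ref{lem:F}, noting for $\Phi^H$ that the three measures in \eqref{eq:mono} have
the same mass. Proposition \ref{prop} now yields the two LDPs, with GRFs
$I_{\Phi^H}$ and $I_{\Phi^G}$.

It remains to identify these. Since $H(q|0)=\infty$, we have
$I_{\Phi^G}=I^G_q(\cdot\,;\Gamma)$. Every $\nu\in\M_*$ has the form $y\mu$ with
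$y>0$ and $\mu\in\M_1$, and by \eqref{eq:F} and \eqref{eq:H},
\[
\tfrac12H(q|y\mu)=\tfrac12H(q|\mu)+J_1(y),\qquad
\Phi^H(y\mu)=F(\mu;\Gamma),\qquad \Phi^G(y\mu)=F(\mu;\Gamma y).
\]
As $\min J_1=0$, the first two identities give $I_{\Phi^H}=I^H_q(\cdot\,;\Gamma)$.
The first and third give \eqref{eq:second}, where $y=0$ does not contribute
because $J_1(0)=\infty$.
\qed

\begin{thebibliography}{GNR}

\bibitem[BGR]{BGR} B. Bercu, F. Gamboa and A. Rouault, Large deviations for
quadratic forms of stationary Gaussian processes, \emph{Stochastic Process.
Appl.} {\bf 71} (1997), 75--90.

\bibitem[BSZ]{BSZ} J. Breuer, B. Simon and O. Zeitouni, Large deviations and sum
rules for spectral theory: a pedagogical approach, \emph{J. Spectr. Theory}
{\bf 8} (2018), 1551--1581.

\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques
and Applications}, 2nd ed., Springer, 1998.

\bibitem[DZ15]{DZ15} A. Dembo and O. Zeitouni, Matrix optimization under random
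external fields, \emph{J. Stat. Phys.} {\bf 159} (2015), 1306--1326. Numbering
follows arXiv:1409.4606.

\bibitem[FG]{FG} G. E. Forsythe and G. H. Golub, On the stationary values of a
second-degree polynomial on the unit sphere, \emph{J. Soc. Indust. Appl. Math.}
{\bf 13} (1965), 1050--1068.

\bibitem[FLD]{FLD} Y. V. Fyodorov and P. Le Doussal, Topology trivialization and
large deviations for the minimum in the simplest random optimization,
\emph{J. Stat. Phys.} {\bf 154} (2014), 466--490.

\bibitem[GNR]{GNR} F. Gamboa, J. Nagel and A. Rouault, Sum rules via large
deviations, \emph{J. Funct. Anal.} {\bf 270} (2016), 509--559.

\bibitem[GR]{GR} F. Gamboa and A. Rouault, Canonical moments and random spectral
measures, \emph{J. Theoret. Probab.} {\bf 23} (2010), 1015--1038.

\bibitem[GO]{GO} A. J. Ganesh and N. O'Connell, A large-deviation principle for
Dirichlet posteriors, \emph{Bernoulli} {\bf 6} (2000), 1021--1034.

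\bibitem[LS]{LS} J. Lynch and J. Sethuraman, Large deviations for processes with
independent increments, \emph{Ann. Probab.} {\bf 15} (1987), 610--627.

\bibitem[MNP]{MNP} M. Ma\"{\i}da, J. Najim and S. P\'ech\'e, Large deviations for
weighted empirical mean with outliers, \emph{Stochastic Process. Appl.}
{\bf 117} (2007), 1373--1403.

\bibitem[Na]{Naj} J. Najim, A Cram\'er type theorem for weighted random
variables, \emph{Electron. J. Probab.} {\bf 7} (2002), no.~4, 1--32.

\end{thebibliography}

\end{document}
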